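# Fermion Proca Stars: The Exact Domain of Existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutron star that binds a massive complex vector field forms a fermion Proca star. These equilibria have been constructed numerically, and a quartic self-interaction is known to limit the central field amplitude $E_0$. In this work, we determine their domain of existence exactly, in full general relativity. We allow a broad class of equations of state and any central pressure, boson mass $m>0$, coupling $\lambda\ge0$ and mode number. We prove that a fermion Proca star exists if and only if $\lambda E_0^2\le m^2$. The known bound is therefore the only obstruction. Regular stars exist even at the bound, where the standard form of the field equations degenerates at the center. We also prove that the apparent violation of the Buchdahl limit can be arbitrarily large. For light bosons, and for high modes at any boson mass, the total mass diverges while the visible radius tends to that of the pure neutron star.

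## I. Introduction

If dark matter (DM) is a light boson, it behaves as a classical field on stellar scales and can be bound by a neutron star (NS). It then changes the mass and radius of the star. To use this effect as a probe of DM, one has to know which mixed equilibria exist.

Mixed stars with a scalar field go back to Henriques, Liddle and Moorhouse [1]. Self-gravitating complex vector fields, called Proca stars, were introduced in [2], and self-interactions were added in [3,4]. Jockel and Sagunski [5] combined such a field with NS matter and named the result a fermion Proca star (FPS). They computed the lowest three modes for selected parameters. Some of their solutions have a total mass so large, compared with the visible radius, that they appear to violate the Buchdahl limit [6].

For a quartic coupling $\lambda>0$, the equation for the radial field component has a denominator that can vanish. From its value at the center, Minamitsuji [4] obtained the bound $E_0\le m/\sqrt\lambda$, which was extended to FPSs in [5]. This condition is only necessary. It does not show that the denominator stays positive away from the center, that no horizon forms, or that a decaying solution exists. The evidence for these properties is numerical [4,5,7], as is recent work on the structure of Proca stars [8,9].

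Rigorous results are available for related systems. Bizoń and Wasserman [10] proved that relativistic stars made of a free scalar field exist for every node number. Nonrelativistic $\ell$-boson stars are treated in [11], and pure fluid stars in [12,13]. We know of no existence proof in the literature for relativistic self-interacting Proca stars, with or without a fluid. We take the strategy of shooting between nodal classes from [10]. Its estimates do not carry over, because the vector field can have negative energy density and its equations have a movable singularity.

In this work, we rewrite the FPS equations in a form that isolates this singularity (Sec. II A) and solve them near the center (Sec. II B). The main new step is an amplitude estimate, which shows that the singularity is never reached (Sec. II C). We then set up the shooting problem (Sec. II D) and control the solutions at large radii (Sec. III A).

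We find that FPSs exist in every mode exactly when $\lambda E_0^2\le m^2$ (Theorem 1, Sec. III B). No smallness assumption is made, and pure Proca stars are included. We also find that the ratio of total mass to visible radius is unbounded (Theorem 2, Sec. III C).

We set $G=c=1$, so that $m$ is an inverse length. In estimates, $c$ and $C$ denote positive constants that may change from line to line. No numerical input is used.

## II. Theoretical Background

### A. Equilibrium Solutions

We use the model of [5]. Gravity is minimally coupled to a perfect fluid and to a complex vector field with Lagrangian $-\frac12F_{\mu\nu}\bar F^{\mu\nu}-V(X)$, where

$$
V=m^2X+\tfrac{\lambda}{2}X^2,\qquad X=A_\mu\bar A^\mu,\qquad m>0,\quad\lambda\ge0. \tag{1}
$$

The metric and the field are

$$
-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2,\qquad A=\exp(-i\omega t)\,(E\,dt+iB\,dr),\qquad\omega>0. \tag{2}
$$

We use the proper distance $s$, with $ds=a\,dr$, and write a dot for $d/ds$. Then $a=1/\dot r$, and the equations stay regular where $a$ diverges. This device is familiar from Einstein–Yang–Mills theory [14]. We define

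$$
u=\frac E\alpha,\quad v=\frac Ba,\quad \nu=\frac\omega\alpha,\quad Q=\frac{\omega B-dE/dr}{\alpha a},\quad W=\frac{dV}{dX}=m^2+\lambda X, \tag{3}
$$

so that $X=v^2-u^2$. The Proca equations become

$$
(r^2Q)^{\cdot}=-r^2Wu,\qquad(\alpha u)^{\cdot}=\alpha(\nu v-Q),\qquad Wv=\nu Q. \tag{4a,b,c}
$$

The field has energy density $Q^2+V+2Wu^2$, tangential pressure $Q^2-V$ and radial pressure $p_A=2Wv^2-Q^2-V$. Two other forms of $p_A$ will be useful:

$$
p_A=Wu^2+\tfrac\lambda2X^2+D=\phi(u)+\tfrac\lambda2v^4+D, \tag{5}
$$

$$
D:=Wv^2-Q^2=Q^2\Big(\frac{\nu^2}{W}-1\Big),\qquad \phi(u):=m^2u^2-\tfrac\lambda2u^4 .
$$

Let $e$ and $P$ be the energy density and pressure of the fluid. The metric is sourced by

$$
\begin{aligned}
N&=e+P+N_A, & N_A&=2W(u^2+v^2),\\
S&=e+3P+S_A, & S_A&=2Q^2+4Wu^2+\lambda X^2 .
\end{aligned} \tag{6}
$$

With $K:=r^2\dot\alpha$ and $p:=P+p_A$, the Einstein equations read

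$$
\Big(\frac{\dot r}{\alpha}\Big)^{\cdot}=-\frac{4\pi rN}{\alpha},\qquad \dot K=4\pi r^2\alpha S,\qquad \dot r^2+\frac{2\dot rK}{\alpha r}=1+8\pi r^2p . \tag{7a,b,c}
$$

Equations (4) imply

$$
\dot p_A=-N_A\frac{\dot\alpha}{\alpha}-4\frac{\dot r}{r}D. \tag{8}
$$

Equations (7a), (7b), (8) and $\dot P=-(e+P)\dot\alpha/\alpha$ show that the two sides of (7c) have the same derivative. Hence (7c) holds everywhere once it holds at the center.

We normalize time by $\alpha(0)=1$. The logarithmic enthalpy $h=\int_0^P dP/(e+P)$ is then $h=h_c-\ln\alpha$, where $h_c\ge0$ fixes the central pressure. We make the following assumptions on the equation of state (EOS).

- For $h\le0$, we have $e=P=0$.
- On $(0,h_c]$, the function $e(h)$ is bounded and has at most finitely many discontinuities. It is $C^1$ on some interval $[h_c-\delta,h_c]$.
- On $(0,h_c]$, we have $e\ge c\,h^3$.

The last condition holds, for example, for a polytropic crust with adiabatic index $\Gamma\ge4/3$. Phase transitions are allowed, and at density jumps the equations are read in integrated form. The case $h_c=0$ describes a pure Proca star.

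By an FPS we mean a solution on $0\le s<\infty$, with continuous fields and $\dot r>0$, that satisfies

$$
r=\dot\alpha=v=Q=0,\qquad \dot r=\alpha=1,\qquad u=E_0>0\qquad\text{at }s=0. \tag{9}
$$

At infinity we require $u,v,Q\to0$, $\dot r\to1$, $\alpha\to\alpha_\infty<\infty$ and a finite mass $M_{\rm tot}=\lim\frac r2(1-\dot r^2)$. The fluid must end at a finite radius $R_{\rm f}$.

A *node* is a zero of $B$ at $s>0$, and the $n$-th mode has $n$ nodes. We write $E_{\rm crit}=m/\sqrt\lambda$, with $E_{\rm crit}=\infty$ for $\lambda=0$.

### B. Initial Conditions

We regard (4c) as an equation for $v$ on the domain

$$
\mathcal D=\{(u,Q):\ Q\ne0\ \text{ or }\ |u|<E_{\rm crit}\}.
$$

Where $W>0$, the map $v\mapsto Wv$ has derivative $W+2\lambda v^2>0$. On $\mathcal D$, Eq. (4c) therefore has exactly one root with $W>0$. This root is smooth in $(u,Q,\nu)$ and has the sign of $Q$, so the nodes are the zeros of $Q$. The quantity $W+2\lambda v^2$ is, up to a positive factor, the denominator of the equation for $dB/dr$ in [5].

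If $X\ge0$, then $W\ge m^2$ and $|u|\le|v|=\nu|Q|/W$. If $X<0$, then $W\le m^2$ and $|v|<|u|$. In both cases,

$$
|v|\le|u|+\frac{\nu|Q|}{m^2},\qquad W|u|\le m^2|u|+\nu|Q|. \tag{10}
$$

To include the limit $\omega\to\infty$, we set $x=\omega s$, $\tilde r=\omega r$, $J=\omega Q$ and $\kappa=\omega^{-2}$. With a prime for $d/dx$,

$$
\begin{gathered}
(\tilde r^2J)'=-\tilde r^2Wu,\qquad(\alpha u)'=v-\kappa\alpha J,\qquad\alpha Wv=J,\\
(\tilde r'/\alpha)'=-4\pi\kappa\tilde rN/\alpha,\qquad(\tilde r^2\alpha')'=4\pi\kappa\tilde r^2\alpha S .
\end{gathered} \tag{11}
$$

Fix $h_c$ and $0<E_0\le E_{\rm crit}$. Appendix A constructs a solution of (11) near $x=0$ that depends continuously on $\kappa\ge0$. It has $W>0$ and $|u|<E_{\rm crit}$ for small $x>0$. It satisfies (9), with

$$
u=E_0+O(s^2),\qquad v=-\frac{\omega E_0}{j}\,s+O(s^3),\qquad j=\begin{cases}3,&E_0<E_{\rm crit},\\5,&E_0=E_{\rm crit}.\end{cases} \tag{12}
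$$

The slope for $j=3$ agrees with the expansion in [4].

We continue this solution to the maximal interval $[0,s_*)$ on which $r>0$ and $(u,Q)\in\mathcal D$ for $s>0$. We call it the *trajectory* of $\omega$.

Since $S>0$ at the center and $S\ge0$ elsewhere, $\dot\alpha>0$ for $s>0$. Away from the center we may thus take $\alpha$ as the independent variable. The EOS then enters only as a bounded, piecewise continuous function of that variable. The usual theorems give existence, uniqueness and continuous dependence on $\omega$, including across density jumps and the stellar surface.

### C. Analytical Results

We derive four properties of trajectories.

**(P1) Monotonicity.** Since $W>0$ for $s>0$, Eqs. (7) show that $K$ and $\alpha$ increase and that $\nu$ and $\dot r/\alpha$ decrease. In particular, $\dot r\le\alpha$. The fields $u$ and $Q$ never vanish together, because $u=Q=0$ solves (4) and solutions are unique. By (4a), all nodes are therefore simple.

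**(P2) Location of the nodes.** The function $I=\alpha r^2uQ$ obeys

$$
\dot I=-\alpha r^2\,(Wu^2-D). \tag{13}
$$

It is negative near the center by (12). At a node, it crosses zero downward.

Consequently, every maximal interval on which $I>0$ begins at a point with $u=0$ and $D\ge0$. We call such a point a *turn*. At a turn, $\nu^2\ge W=m^2+\lambda v^2\ge m^2$.

If instead $\nu<m$, then $\dot I<0$ at every zero of $I$. *In the region $\nu<m$, the function $I$ thus has at most one zero, and it stays negative once it is negative.*

**(P3) Amplitude estimate.** *Let $\lambda>0$. Suppose that $s_1$ is a turn, that $I>0$ on $(s_1,s_2)$, and that $\dot r>0$ on $(0,s_2)$. Then $\sup_{(s_1,s_2)}|u|<E_0$.* The value $s_2=\infty$ is allowed.

To see this, let $p_0=p_A(0)=\phi(E_0)\le m^4/2\lambda$. By (8), the pressure $p_A$ decreases strictly where $W\le\nu^2$. It need not decrease where $W>\nu^2$, so there we replace it by

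$$
G(u,\nu)=\phi(u)+\frac{1}{2\lambda}\big(\nu^2-m^2+\lambda u^2\big)_+^2 ,\qquad(y)_+:=\max(y,0). \tag{14}
$$

This function is nondecreasing in $\nu$, and $\partial G/\partial(u^2)=\max(\nu^2,m^2-\lambda u^2)>0$. By (5), $G=p_A$ wherever $W=\nu^2$.

The function $G$ acts as a barrier:

$(\ast)$ *If $G(0,\nu(s_1))>p_0$ and $\dot r>0$ up to $s_1$, then $W<\nu^2$ and $p_A$ decreases on $(0,s_1]$.*

This holds for any $s_1$. The hypothesis gives $G>p_0$ and $\nu>m$ on $[0,s_1]$, so $W<\nu^2$ at the center. At a first point with $W=\nu^2$, we would have $p_A=G>p_0$. This is impossible, because $p_A$ has decreased from $p_0$ up to that point.

At the turn, $u=0$ and $W\le\nu^2$. Hence $D=(W/\nu^2)\,v^2(\nu^2-W)\le v^2(\nu^2-W)$, and

$$
p_A\le v^2(\nu^2-m^2)-\tfrac\lambda2v^4\le G(0,\nu).
$$

If $G(0,\nu(s_1))\le p_0$, this gives $p_A(s_1)\le p_0$. Otherwise $(\ast)$ gives the same conclusion.

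Now define $\mathcal L=p_A$ where $W\le\nu^2$, and $\mathcal L=G$ where $W\ge\nu^2$. This function is locally Lipschitz. It satisfies $\mathcal L\ge\phi(u)$ and $\mathcal L(s_1)\le p_0$.

Where $W>\nu^2$ and $I>0$, Eq. (4b) shows that $|u|$ strictly decreases, and hence so does $G$. Thus $\dot{\mathcal L}<0$ almost everywhere on $(s_1,s_2)$. Outside any neighborhood of $s_1$, the quantity $\phi(u)$ therefore stays a fixed distance below $\phi(E_0)$. Since $u(s_1)=0$ and $u$ is continuous, (P3) follows.

**(P4) No breakdown.** *If $\dot r>0$ on $(0,s_*)$, then $s_*=\infty$.*

Suppose that $s_*<\infty$. Since $\dot r,\dot\alpha\ge0$, Eqs. (4) give

$$
\frac{d|Q|}{ds}\le W|u|,\qquad \frac{d|u|}{ds}\le\nu|v|+|Q|. \tag{15}
$$

By (10) and $\nu\le\omega$, the right-hand sides grow at most linearly in $|u|+|Q|$. So $u$, $v$, $Q$, $N$ and $S$ are bounded. The inequality $\ddot\alpha\le4\pi\alpha S$ then bounds $\alpha$ and $\dot\alpha$, and hence also $\dot r$.

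The variables $r,\dot r,\alpha,K,u,Q$ now have bounded derivatives near $s_*$, so they have limits there. By maximality, the limit of $(u,Q)$ lies outside $\mathcal D$. This means $\lambda>0$, $Q\to0$ and $\lim|u|\ge E_{\rm crit}$.

Near $s_*$, Eq. (4a) shows that $r^2Q$ tends to zero monotonically and has the sign of $u$. Thus $I>0$ there. By (P2) and (P3), $\lim|u|<E_0\le E_{\rm crit}$, which is a contradiction.

### D. Shooting Method

Let $Z(\omega)$ be the number of nodes of the trajectory of $\omega$. By (P2), $Z=0$ for $\omega\le m$.

**Escaping trajectories.** Suppose that $\dot r$ vanishes at some point. There, (7c) gives $p_A<0$. By (5), $p_A<0$ forces $D<0$, and in particular $Q\neq0$.

Beyond this point, $\dot r<0$ by (7a). Equation (8) then gives $\dot p_A<0$ as long as $p_A<0$. So $p_A$ stays negative, and no further node occurs.

We say that a trajectory *escapes* if, at some $s>0$, either

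$$
\dot r<0,\qquad\text{or}\qquad\nu<m\ \text{ and }\ I<0 .
$$

In both cases, there is no node at or beyond that point. Both conditions are open, and nodes are simple. Hence *$Z$ is finite and locally constant at every $\omega$ whose trajectory escapes.*

By (P4), a trajectory that does not escape exists for all $s$ and has $\dot r>0$.

**Large frequencies.** At $\kappa=0$, the system (11) has $\alpha=1$ and $\tilde r=x$. The remaining equations are

$$
(x^2J)'=-x^2Wu,\qquad u'=v=J/W.
$$

The pressure is $p_A=W(u^2+v^2)+\frac\lambda2X^2$, and it satisfies $p_A'=-4Wv^2/x$.

Fix a small $x_1>0$. For $x\ge x_1$, we have $p_A\le p_A(x_1)<\phi(E_0)$, and thus $\lambda|X|\le\sqrt{2\lambda p_A(x_1)}<m^2$. So $W$ lies between two positive constants, the fields are bounded, and the solution is global.

Write $u=\varrho\cos\theta$ and $J=-\varrho\sin\theta$. Then

$$
\theta'=W\cos^2\theta+W^{-1}\sin^2\theta-x^{-1}\sin2\theta .
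$$

For large $x$, this lies between two positive constants. Hence $J$ has infinitely many simple zeros, and continuity in $\kappa$ gives

$$
Z(\omega)\to\infty\qquad\text{as }\omega\to\infty. \tag{16}
$$

The $\kappa=0$ solution also has $p_A\to0$ as $x\to\infty$. Otherwise $\varrho$ would be bounded below, and $\int Wv^2\,dx/x$ would diverge, which contradicts $p_A\ge0$.

## III. Results

### A. Radial Profiles

We show that *every trajectory that does not escape is an FPS with finitely many nodes and with $\omega_\infty:=\omega/\alpha_\infty<m$.* By (P2), such a trajectory has $I>0$ wherever $\nu<m$.

**Step 1: $\alpha$ is bounded.** Suppose that it is not. For large $s$, the fluid is then absent, $\nu\to0$ and $I>0$.

For $\lambda>0$, (P3) bounds $u$ and gives $W\ge W_1>0$. The field $Q$ is bounded because $r^2|Q|$ decreases. For $\lambda=0$, we take $W_1=m^2$. In both cases, $S+|p|\le C(u^2+Q^2)$ for large $s$.

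Once $\nu^2\le W_1/2$, Eq. (13) gives $\dot I\le-\alpha r^2(W_1u^2+Q^2/2)$. Since $I>0$, it follows that $\int^\infty\alpha r^2(u^2+Q^2)\,ds<\infty$. Hence $K$ is bounded and $\int^\infty r^2|p|\,ds<\infty$.

Equation (7c) now gives $\dot r\ge c\,(1-8\pi r^2|p|)$, so $r\ge cs-C$. Then $\dot\alpha=K/r^2$ is integrable, which is a contradiction.

**Step 2: the fields vanish at infinity and $\dot r\to1$.** We have $\dot r\le\alpha_\infty$. Also $r\to\infty$, since otherwise $\dot\alpha$ would be bounded below. As $K$ increases,

$$
\alpha_\infty-\alpha(s)=\int_s^\infty\frac{K}{r^2}\,ds\ \ge\ \frac{K(s)}{\alpha_\infty\,r(s)} . \tag{17}
$$

Thus $K/r\to0$. Integrating $\dot K/r$ by parts, and using $K\dot r/r^2=\dot\alpha\dot r\le\alpha_\infty\dot\alpha$, we obtain

$$
\int^\infty rS\,ds<\infty. \tag{18}
$$

Distinguishing the cases $W<m^2/2$ and $W\ge m^2/2$ gives

$$
S\ge\min\Big(\frac{m^4}{4\lambda},\ 2Q^2+2m^2u^2\Big), \tag{19}
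$$

where the first entry is omitted if $\lambda=0$.

By (4) and (10), $|\dot u|+|\dot Q|\le C(|u|+|Q|)$ for $s\ge1$. If $u^2+Q^2$ exceeded a positive constant at arbitrarily large $s$, it would exceed half that constant on infinitely many intervals of fixed length. This contradicts (18) and (19). Hence $u,Q,v\to0$ and $W\to m^2$. For large $s$, the quantities $X$, $N$ and $p$ are therefore $O(S)$.

Since $\int^\infty ds/r=\infty$, Eq. (18) gives a sequence of points along which $r^2S\to0$. Along this sequence, (7c) gives $\dot r\to1$. Because $\dot r/\alpha$ is monotone, $\dot r\to1$ without restriction.

**Step 3: $\omega_\infty<m$.** We use an amplitude argument in the spirit of Kato's exclusion of embedded eigenvalues [15]. Suppose that $\omega_\infty\ge m$. Then $k=\sqrt{\nu^2-m^2}$ is positive and decreasing. By (17), $k^2\ge cK/r\ge c/r$ for large $s$.

For $f=rQ$ and $\zeta=-r\alpha u$, Eqs. (4) read

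$$
\dot f=\frac W\alpha\zeta-\frac{\dot r}{r}f,\qquad \dot\zeta=\frac{\dot r}{r}\zeta-\alpha\Big(\frac{\nu^2}{W}-1\Big)f .
$$

Let $y=\zeta-\gamma f$ with $\gamma=\alpha\dot r/(m^2r)$. We have $W=m^2+O(S)$. From (7a) and $\dot\alpha=o(1/r)$, we also have $\dot\gamma=O(r^{-2}+S)$. Therefore

$$
\dot f=\frac{m^2}{\alpha}y+O(S)(|f|+|y|),\qquad \dot y=-\frac{\alpha k^2}{m^2}f+O(r^{-2}+S)(|f|+|y|).
$$

Set $f=\varrho\sin\theta$ and $m^2y/(\alpha k)=\varrho\cos\theta$, where $\varrho>0$ by (P1). Then

$$
\dot\varrho/\varrho=\chi\cos^2\theta+O(\eta),\qquad\dot\theta=k-\chi\sin\theta\cos\theta+O(\eta),
$$

with

$$
\chi=-\frac{(\alpha k)^{\cdot}}{\alpha k}=\frac{m^2K}{\alpha k^2r^2}\in\Big[0,\frac Cr\Big],\qquad\eta=\sqrt r\,(r^{-2}+S).
$$

The function $\eta$ is integrable by (18) and $\dot r\to1$. Hence $\varrho\ge c$ for large $s$.

The function $1/k$ is monotone and $O(\sqrt s)$. An integration by parts thus gives

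$$
\int_L^{2L}\cos2\theta\,ds=\int_L^{2L}\frac{(\sin2\theta)^{\cdot}}{2k}\,ds+O(\sqrt L)=O(\sqrt L).
$$

It follows that $K(2L)\ge8\pi\int_L^{2L}f^2\,ds\ge cL$ for large $L$. This contradicts $K/r\to0$.

**Step 4: exponential decay.** By Step 3, $\nu<m$ and $I>0$ for large $s$. In particular, there are finitely many nodes. Equation (13) and the inequality of arithmetic and geometric means give

$$
\dot I\le-2\sqrt{W-\nu^2}\;I .
$$

So $I$ decays exponentially. By (13), so does $\int_s^\infty r^2(u^2+Q^2)\,ds$. Since $r^2|Q|$ and $\alpha|u|$ decrease for large $s$, the fields $u$, $Q$ and $v$ decay exponentially as well.

**Step 5: finite radius and mass.** We argue as is done for pure fluids [13]. Suppose that $h>0$ for all $s$. Then $h\ge\ln(\alpha_\infty/\alpha)\ge cK/r$ by (17). The EOS gives $\dot K\ge cK^3/r$, that is, $(K^{-2})^{\cdot}\le-c/r$. This is impossible, because $\int^\infty ds/r=\infty$. So the fluid ends at a finite radius.

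The source $S$ now decays exponentially, and $K$ has a finite limit $K_\infty$. Equation (7c) gives

$$
M_{\rm tot}=K_\infty/\alpha_\infty\in(0,\infty). \tag{20}
$$

The trajectory is therefore an FPS.

### B. Domain of Existence and Higher Modes

We can now determine all admissible central data.

**Theorem 1.** *Let $m>0$, $\lambda\ge0$, $h_c\ge0$ and $E_0>0$, and let the EOS be as in Sec. II A. For each $n=0,1,2,\dots$, an FPS with these central data and exactly $n$ nodes exists if and only if*

$$
\lambda E_0^2\le m^2 . \tag{21}
$$

*When (21) holds, the star can be chosen so that $\omega_\infty<m$, the fields decay exponentially, and $W>0$ at every $r>0$.*

We first prove sufficiency. Every trajectory either escapes or is an FPS, so $Z$ is always finite.

Suppose that the trajectory of $\bar\omega$ is an FPS with $l$ nodes. Choose $s_0$ beyond its last node, with $\nu(s_0)<m$. Nearby trajectories have exactly $l$ nodes in $(0,s_0]$, and they also have $\nu(s_0)<m$. By (P2), they have at most one more node. Thus

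$$
Z(\omega)\in\{l,\,l+1\}\qquad\text{for }\omega\text{ near }\bar\omega. \tag{22}
$$

The set $\Omega_n=\{\omega:Z(\omega)\ge n+1\}$ is open, because nodes are simple. It is nonempty by (16), and it is contained in $(m,\infty)$.

Let $\bar\omega$ be any boundary point of $\Omega_n$, for example its infimum. Then $Z(\bar\omega)\le n$. The trajectory of $\bar\omega$ cannot escape, because $Z$ would then be constant near $\bar\omega$. It is therefore an FPS. Points of $\Omega_n$ lie arbitrarily close to $\bar\omega$, so (22) gives $Z(\bar\omega)\ge n$. This star has exactly $n$ nodes.

We next prove necessity. The arguments in [4,5] rely on a zero of a denominator, and they leave open whether the numerator could vanish at the same point. Gauss's law removes this possibility.

Let $\lambda E_0^2>m^2$. Any FPS then has $W(0)<0$ and $W(\infty)=m^2$, so $W$ has a first zero $s_1$. On $[0,s_1)$, we have $u^2=v^2+(m^2-W)/\lambda>0$, so $Wu$ has a fixed sign. Integrating (4a) gives $Q(s_1)\ne0$. But (4c) gives $Q(s_1)=0$. This contradiction completes the proof of Theorem 1.

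Three consequences are worth noting.

1. The bound is attained in every mode. At $E_0=E_{\rm crit}$, the denominator $W+2\lambda v^2$ vanishes at the center and nowhere else. The star is still regular, but its central slope $dB/dr$ is $-\omega E_0/5$ instead of $-\omega E_0/3$.
2. The function $r^2Q$ vanishes at the center, at the $n$ nodes and at infinity. By Rolle's theorem and (4a), $E$ has at least $n+1$ zeros. This explains the zero of $E$ seen in the lowest mode in [4,5].
3. A bisection in $\omega$ based on the test $Z\ge n+1$ converges to a boundary point of $\Omega_n$. In exact arithmetic, it therefore always finds an $n$-th mode.

### C. Apparent Violation of the Buchdahl Limit

A fluid star with nonincreasing density obeys $M/R\le4/9$ [6]. We now show that no such limit holds for $M_{\rm tot}/R_{\rm f}$. Fix the EOS and $h_c>0$, and let $R_{\rm NS}$ be the radius of the corresponding pure NS. As in [5], we write $\Lambda_{\rm int}=\lambda/8\pi m^2$.

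**Theorem 2.** *The stars constructed in Theorem 1 have the following properties.*

*(a) Let $m\to0$ at fixed $\Lambda_{\rm int}$ and $E_0$. Then $R_{\rm f}\to R_{\rm NS}$ and $M_{\rm tot}\ge c/m$. Both statements are uniform in the mode number.*

*(b) Let $n\to\infty$ at fixed $m$, $\lambda$ and $E_0$. Then $R_{\rm f}\to R_{\rm NS}$ and $M_{\rm tot}\to\infty$.*

The proof uses three observations.

*Mass inequality.* By (P1) and (20), $\dot r/\alpha\ge1/\alpha_\infty$ and $K\le\alpha_\infty M_{\rm tot}$. Hence $d(\alpha^2)/dr\le2\alpha_\infty^2M_{\rm tot}/r^2$. Integrating to infinity gives, at every radius,

$$
M_{\rm tot}\ge\frac r2\Big(1-\frac{\alpha^2}{\alpha_\infty^2}\Big). \tag{23}
$$

*The region $\nu\ge2m$.* Here $W<\nu^2$ and $p_A$ decreases. For $\lambda=0$, this is immediate. For $\lambda>0$, it follows from $(\ast)$, since $G(0,\nu)\ge9m^4/2\lambda>p_0$.

Equation (5) then gives $\lambda|X|\le m^2$. So $W\le\nu^2/2$ and $D\ge Wv^2/2\ge Q^2$. Using (5) once more, we find

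$$
N_A,\ S_A\le4p_A\le4m^2E_0^2,\qquad|Q|\le mE_0,\qquad|u|\le E_0 . \tag{24}
$$

*Convergence of the metric.* Consider a sequence of stars for which $N_A$ and $S_A$ are uniformly bounded on bounded intervals of $s$ and tend to zero at each $s>0$.

The inequalities $\ddot\alpha\le4\pi\alpha S$ and $\dot r\le\alpha$ bound the metric and its first derivatives on such intervals. Equations (7) give $\dot r=1+O(s^2)$ and $\dot\alpha=O(s)$ uniformly near the center, so they also bound $\ddot r$ and $\ddot\alpha$. By the Arzelà–Ascoli theorem, subsequences converge in $C^1$ on bounded intervals.

The limiting $\alpha$ is strictly increasing, so the fluid terms converge almost everywhere. The limit thus solves the pure fluid equations. Their regular solution is unique, by the arguments of Sec. II B and Appendix A. It has $\dot r>0$ by (7c), and it has a finite radius by the argument of Step 5. The whole sequence therefore converges to the pure NS, and $R_{\rm f}\to R_{\rm NS}$.

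**Light bosons.** All constants in this part are independent of $m$ and $n$.

In the region $\nu\ge2m$, we use (24). In the region $\nu\le2m$, Eqs. (10) and (15) show that $|u|+|Q|/m$ grows at a rate of at most $Cm$. Together, these give

$$
|u|+|Q|/m\le C,\qquad N_A+S_A\le Cm^2\qquad\text{for }s\le1/m .
$$

Hence $R_{\rm f}\to R_{\rm NS}$.

Fix $s_1$ outside the pure NS, and take $m$ small. On $[s_1,1/m]$, we integrate (7a) and (7b), using $r\le\alpha s$. This gives

$$
\dot r\ge\frac{\dot r}{\alpha}\ge c-Cm^2s^2,\qquad\frac{\dot\alpha}{\alpha}\le\frac{C}{r^2}+Cm^2s .
$$

For a small fixed $\delta$, we obtain $r\ge cs$ and $\alpha\le C$ on $[s_1,\delta/m]$.

If $\alpha_\infty\ge2\alpha(\delta/m)$, then (23) gives $M_{\rm tot}\ge c/m$.

Otherwise $\alpha_\infty\le C$, and so $\omega<m\alpha_\infty\le Cm$. Equations (4b) and (10) then give $|(\alpha u)^{\cdot}|\le Cm$ for $s\le\delta/m$. Thus $u\ge c$ on a smaller interval $[0,\delta'/m]$. On this interval, $S\ge cm^2$ by (19). It follows that $K_\infty\ge c/m$, and (20) again gives $M_{\rm tot}\ge c/m$. This proves (a).

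**High modes.** By Sec. II D and (22), $Z$ is locally bounded. Hence $\omega\to\infty$ as $n\to\infty$.

As long as $\nu\ge2m$, Eq. (24) bounds $\alpha$ on any fixed bounded interval of $s$, independently of $\omega$. For large $\omega$, the condition $\nu\ge2m$ therefore holds on the whole interval.

Fix $s>0$ and $x_1>0$. For large $\omega$, we have $p_A(s)\le p_A(x_1/\omega)$. The right-hand side tends to the pressure of the $\kappa=0$ solution at $x_1$, which is arbitrarily small for large $x_1$. By (24), $N_A$ and $S_A$ tend to zero. The metric thus converges to that of the pure NS on bounded intervals.

On the other hand, $\alpha_\infty>\omega/m\to\infty$. Evaluating (23) at fixed $s$ gives $\liminf M_{\rm tot}\ge r/2$, where $r$ is the radius of that sphere in the pure NS spacetime. Since $r$ can be arbitrarily large, (b) follows.

In both limits, the mass enclosed by the stellar surface tends to that of the pure NS. The excess mass lies in the surrounding cloud.

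## IV. Conclusions

In this work, we determined for which central data fermion Proca stars exist. The condition $\lambda E_0^2\le m^2$ is necessary and sufficient. It does not depend on the central pressure, the mode number or the EOS within our class. This turns the bound of [4,5] into an exact characterization. It also replaces numerical evidence for a few modes by a proof for all modes, up to and including the critical amplitude.

We further showed that $M_{\rm tot}/R_{\rm f}$ is unbounded. For light bosons, this already happens in the lowest mode. In sufficiently high modes, the Buchdahl value is exceeded for every boson mass and every $\lambda\ge0$. It was suggested in [5] that the amplitude bound limits how much DM a star can hold. Theorem 2(b) shows that the bound alone does not do so. Such a limit would also require a restriction on the mode, for instance from stability.

Our results concern equilibria only. We have not proved that the star with given central data and mode number is unique, and we have not treated $\lambda<0$. We also make no claim of stability. For $\lambda E_0^2>m^2/3$, the perturbations are known to have a ghost near the center [7]. Simulations also indicate that spherical Proca stars decay to nonspherical states [16]. Which of the stars found here are stable remains to be determined.

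## Appendix A: Solutions Near the Center

With $j$ as in (12), we introduce variables $z_1,\dots,z_6$ by

$$
\begin{gathered}
\tilde r=xz_1,\qquad\tilde r'/\alpha=1-x^2z_2,\qquad\tilde r^2\alpha'=x^3z_3,\\
\alpha=1+x^2z_4,\qquad\alpha u=E_0-x^2z_5,\qquad\tilde r^2J=-x^jz_6 .
\end{gathered}
$$

We also write $v=-xb$ and $W=x^{j-3}w$. The system (11) becomes

$$
\begin{aligned}
xz_1'&=-z_1+\alpha(1-x^2z_2), & xz_2'&=-2z_2+4\pi\kappa z_1N/\alpha,\\
xz_3'&=-3z_3+4\pi\kappa z_1^2\alpha S, & xz_4'&=-2z_4+z_3/z_1^2,\\
xz_5'&=-2z_5+b\,(1-\kappa\alpha^2W), & xz_6'&=-jz_6+z_1^2uw .
\end{aligned} \tag{A1}
$$

The variable $b$ is determined by $z_6=\alpha z_1^2bw$. In both cases, $w$ is a smooth function of $x^2$, $z$ and $b$. At $x=0$, it equals

$$
w=m^2-\lambda E_0^2\quad(j=3),\qquad w=\lambda\big[b^2+2E_0(z_5+E_0z_4)\big]\quad(j=5).
$$

At $x=0$, the sources $N$ and $S$ take their central values, which do not depend on $z$. The right-hand sides of (A1) then have a zero with

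$$
z_1=1,\qquad z_4=\tfrac{2\pi}{3}\kappa S(0)\ge0,\qquad b=E_0/j .
$$

For $j=5$, this zero has $z_5=E_0/10$. In both cases, $w>0$ and $\partial(bw)/\partial b>0$ there, so we can solve smoothly for $b$. We extend $e(h)$ as a $C^1$ function beyond $h_c$, or take $e\equiv0$ if $h_c=0$. The right-hand sides are then $C^1$ in $(x^2,z,\kappa)$.

At this zero, the Jacobian with respect to $z$ is block triangular. The variables $z_1,\dots,z_4$ contribute the eigenvalues $-1,-2,-3,-2$. For $j=3$, the variables $z_5,z_6$ contribute $-2$ and $-3$.

For $j=5$, set $d=w+2\lambda b^2$ and $\tau=\lambda b^2/d\in(0,\frac13)$. The remaining block is

$$
\begin{pmatrix}-2-10\tau&1/d\\ 2\lambda E_0^2(1-2\tau)&-5+10\tau\end{pmatrix}.
$$

Using $E_0=5b$, we find trace $-7$ and determinant $10(1-2\tau)>0$. All eigenvalues therefore have negative real part.

Now use $\ln x$ as the time variable, and add $\xi=x^2$ as an unknown with $d\xi/d\ln x=2\xi$. We obtain an autonomous $C^1$ system with a hyperbolic fixed point and exactly one unstable direction. By the unstable manifold theorem, its unstable manifold is a $C^1$ graph $z(\xi)$ that depends continuously on $\kappa\ge0$.

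This graph is the unique solution that tends to the fixed point as $x\to0$. It satisfies (9) and (12), and it has $W>0$ for small $x>0$. For $j=5$, we have $z_5+E_0z_4>0$, so $u<E_{\rm crit}$ for small $x>0$. This proves the statements of Sec. II B.

## References

[1] A. B. Henriques, A. R. Liddle and R. G. Moorhouse, Phys. Lett. B **233**, 99 (1989).

[2] R. Brito, V. Cardoso, C. A. R. Herdeiro and E. Radu, Phys. Lett. B **752**, 291 (2016).

[3] Y. Brihaye, T. Delplace and Y. Verbin, *Proca Q balls and their coupling to gravity*, arXiv:1704.01648.

[4] M. Minamitsuji, *Vector boson star solutions with a quartic order self-interaction*, arXiv:1805.09867.

[5] C. Jockel and L. Sagunski, *Fermion Proca stars: Vector dark matter admixed neutron stars*, arXiv:2310.17291.

[6] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[7] K. Aoki and M. Minamitsuji, *Resolving the pathologies of self-interacting Proca fields: A case study of Proca stars*, arXiv:2206.14320.

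[8] A. Diez-Tejedor et al., *Relativistic and Newtonian Proca stars: A tale of two limits*, arXiv:2606.13785.

[9] I. Lopes, *Intrinsic pressure anisotropy in spherical Proca stars*, arXiv:2609.12773.

[10] P. Bizoń and A. Wasserman, *On existence of mini-boson stars*, Commun. Math. Phys. **215**, 357 (2000), arXiv:gr-qc/0002034.

[11] E. Chávez Nambo and O. Sarbach, *Existence of nonrelativistic ℓ- and multi-ℓ-boson stars and their radial stability*, arXiv:2605.27529.

[12] A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. **8**, 985 (1991).

[13] T. Ramming and G. Rein, SIAM J. Math. Anal. **45**, 900 (2013), arXiv:1203.2590.

[14] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163**, 141 (1994).

[15] T. Kato, Commun. Pure Appl. Math. **12**, 403 (1959).

[16] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual, N. M. Santos and E. dos Santos Costa Filho, *The non-spherical ground state of Proca stars*, Phys. Lett. B **852**, 138595 (2024).
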